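# A short proof of quantitative recurrence and large deviations for the Teichmüller flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Athreya's recurrence and large deviation theorem for the Teichmüller geodesic flow. It covers every stratum and every starting surface, and gives the full rate $e^{-(1-\delta)T}$. The Eskin–Masur system of integral inequalities is replaced by one explicit sum over saddle connections, each weighted by the logarithm of the relative size of the empty half-disc to its left. All three parts of the theorem follow from one exponential moment bound.

## 1. Introduction

Let $Q$ be a connected component of a stratum of unit-area holomorphic quadratic differentials in genus $g\ge2$. Squares of abelian differentials are allowed. The group $SL(2,\mathbb R)$ acts on $Q$. Put

$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},$$

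and let $\nu$ be the uniform probability measure on $[0,2\pi)$.

**Theorem A** (Athreya [2, Theorem 1.1]). *There is a smooth, proper, $SO(2)$-invariant function $V:Q\to(0,\infty)$ whose sublevel sets $C_l=\{V\le l\}$ have the following properties.*

1. *For all large $l$ and all $q\notin C_l$ there are $c_1(l,q),c_2(l)>0$ such that, for all large $T$,*
$$\nu\{\theta: g_tr_\theta q\notin C_l\text{ for all }t\in[0,T]\}\le c_1e^{-c_2T}.$$
2. *For all large $l,S$ and all $q\in Q$ there are $c_3(S,l,q),c_4(l)>0$ such that, for all large $T$,*
$$\nu\{\theta: g_tr_\theta q\notin C_l\text{ for all }t\in[S,S+T]\}\le c_3e^{-c_4T}.$$
3. *For all $q\in Q$ and $\lambda\in(0,1)$ there are $l$ and $c_5>0$ such that, for all large $T$,*
$$\nu\bigl\{\theta: |\{t\in[0,T]:g_tr_\theta q\notin C_l\}|>\lambda T\bigr\}\le e^{-c_5T}.$$

The precise versions [2, Theorems 2.1–2.3] use a function $V=V_\delta$ for each $\delta\in(0,1)$. They give rates $c_2,c_4$ of the form $1-\delta'$ with $\delta'>\delta$. The prefactors $c_1$ and $c_3$ are constant multiples of $V(q)/l$ and $\sup_\theta V(g_Sr_\theta q)/l$ respectively. We prove these versions too.

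### Previous work

Athreya's proof has a geometric half and a probabilistic half.

The geometric half is quoted from Eskin and Masur [9, Lemma 7.5]. Following the method of Eskin, Margulis and Mozes [8], they use complexes of saddle connections to define a hierarchy of functions. By combining complexes they prove a triangular system of integral inequalities, and $V$ is a weighted sum of these functions. Avila and Gouëzel [3, §6] corrected the order of quantifiers in this last step and obtained a drift inequality for a power of the systole. Dozier [7] reworked the system of inequalities for arcs of circles.

The probabilistic half uses changes of hyperbolic polar coordinates, shadowing, a covering lemma, and a large deviation theorem for alternating sojourn times. Al-Saqban, Apisa, Erchenko, Khalil, Mirzadeh and Uyanik [1] work with horocycles instead. They obtain Hausdorff dimension bounds for directions that often miss a compact set, taking a height function as input.

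Two related results are proved differently. Minsky and Weiss [13] prove quantitative nondivergence for horocycles, with an exponent depending on the topology, using isolated saddle connections and sparse covers. Avila, Gouëzel and Yoccoz [4, Theorem 2.15] obtain the rate $1-\delta$ by Rauzy induction, for the Masur–Veech measure rather than for every circle.

### What is new

Let $\operatorname{sys}(q)$ be the length of a shortest saddle connection of $q$, and put $\alpha=1/\operatorname{sys}$. We prove the following directly.

**Theorem B.** *For every $\delta\in(0,1)$ there are constants $l_*$ and $C$, depending only on $\delta$ and $Q$, such that for all $q\in Q$ and $S,T\ge0$,*

$$\int \alpha(g_{S+T}r_\theta q)\,e^{Z(\theta)}\,d\nu(\theta)\le Ce^{\delta T}\bigl(1+e^{-(1-\delta)S}\alpha(q)\bigr),$$

*where $Z(\theta)=|\{t\in[S,S+T]:\alpha(g_tr_\theta q)>l_*\}|$.*

Theorem A follows by Markov's inequality (§5). The contribution is the proof, and chiefly the height function (2) below. Its drift inequality is proved term by term, so there is no hierarchy of functions, no combination of complexes and no system of inequalities. The only substantial geometric input is Lemma 2, a statement about a single surface, which we prove in full. The probabilistic half reduces to iterating one inequality for a random walk with finitely many possible steps. We make no attempt to obtain good values of $l_*$ and $C$.

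Several ideas are borrowed. The use of a drift inequality comes from [8, 9, 2] and from Markov chain theory [12]. Enlarging a family of short disjoint saddle connections until a gap in lengths appears goes back to Kerckhoff, Masur and Smillie [10]. Our exposed saddle connections are a one-sided variant of the isolated ones in [13]. Subdivisions of horocycles like the one in §4 appear in [3, 1].

### Conventions and standard facts

A point $q\in Q$ is a flat surface whose cone points are the zeros of $q$. The cone angles are multiples of $\pi$. Write $m\pi$ for their sum, which depends only on $Q$.

A *segment* is a straight path with no zero in its interior. A *saddle connection* is a segment whose endpoints are zeros. A saddle connection $\gamma$ does not cross itself, and it has a holonomy vector, defined up to sign, of length $|\gamma|$. For $A\in SL(2,\mathbb R)$, the affine map $q\to Aq$ gives a bijection $\gamma\mapsto A\gamma$ of saddle connections, acting linearly on holonomy. Since $\|A^{-1}\|=\|A\|$ for the operator norm,

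$$\|A\|^{-1}|\gamma|\le|A\gamma|\le\|A\|\,|\gamma|,\qquad \alpha(Aq)\le\|A\|\,\alpha(q).$$

We use two textbook facts (see [11] and [6, §3]).

- The function $\alpha$ is continuous, proper and $SO(2)$-invariant. Also $\alpha\ge1$, because the discs of radius $\operatorname{sys}/2$ about the zeros are embedded and disjoint, so that $m\pi\operatorname{sys}^2/8\le1$.
- Call a set of saddle connections with pairwise disjoint interiors a *disjoint family*. By Euler's formula, it has at most $N=6g-6+3\,\#\{\text{zeros}\}$ members.

## 2. Exposed saddle connections

Let $\gamma$ be an oriented saddle connection starting at a zero $p$. Let $H(\gamma)$ be the set of saddle connections that leave $p$ at a counterclockwise angle in $(0,\pi)$ from $\gamma$, the angle being measured in the cone at $p$. Put

$$w(\gamma)=\inf\{|\sigma|:\sigma\in H(\gamma)\}.$$

Thus $w(\gamma)$ is the radius of the largest open half-disc centred at $p$, to the left of $\gamma$, that is immersed without meeting a zero. Call $\gamma$ *exposed* if $w(\gamma)\ge2|\gamma|$.

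An orientation-preserving linear map takes the half-plane to the left of a vector to the half-plane to the left of its image. Hence $H(A\gamma)=AH(\gamma)$, and

$$\frac{w(A\gamma)}{|A\gamma|}\le\|A\|^2\,\frac{w(\gamma)}{|\gamma|}.\tag{1}$$

The first lemma says that exposed saddle connections are few.

**Lemma 1.** *For every $q\in Q$,*
$$\sum_{\gamma\text{ exposed}}\frac1{|\gamma|}\le2m\,\alpha(q).$$

*Proof.* Divide the directions at the zeros into $m$ half-open sectors of angle $\pi$. Suppose two exposed saddle connections $\gamma,\gamma'$ start in the same sector, with $\gamma'$ counterclockwise from $\gamma$. Then $\gamma'\in H(\gamma)$, so $|\gamma'|\ge2|\gamma|$. Each sector therefore contributes at most $\alpha(q)(1+\frac12+\frac14+\cdots)$. ∎

The second lemma finds a well exposed saddle connection wherever there is a gap in lengths. Given a disjoint family $E$, call its members *edges*. Call a segment *free* if its interior meets no edge.

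**Lemma 2.** *Let $E$ be a nonempty disjoint family whose edges have length at most $r$, where $|E|\,r^2<1$. Let $R\ge2r$, and suppose that every free saddle connection is longer than $R$. Then some edge $\gamma$, suitably oriented, satisfies $w(\gamma)\ge R-r$.*

*Proof.* Both steps below use the following construction.

**The sweep.** Let $[x,p]$ and $[x,u]$ be segments from a point $x$ to zeros $p$ and $u$, each either free or contained in an edge. Suppose they bound an open sector at $x$ of angle in $(0,\pi)$, and that no edge runs from $x$ into this sector. Regard them as two sides of a Euclidean triangle $pxu$.

Slide a point $y$ from $x$ towards $u$, dragging the straight path $[p,y]$ along on the surface. Stop at the first $y\ne x$ for which $(p,y]$ contains a zero. This happens at the latest when $y=u$. Let $z$ be the zero on $(p,y]$ nearest to $p$. The swept triangle $\Delta=pxy$ is immersed in the surface and has no zero in its interior. It need not be embedded, and we name points by their position in $\Delta$.

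No edge meets the interior of $\Delta$. Indeed, such an edge could not end there, so it would contain a full chord of $\Delta$. One end of this chord lies off the side $[p,y]$. At that end, the edge either runs from $x$ into the sector, or meets the interior of $[x,p]$ or $[x,u]$ transversally. Our assumptions exclude both possibilities.

An edge crossing $[p,z]$ would enter the interior of $\Delta$. Consequently:

> $(*)$ The saddle connection $[p,z]$ is either an edge or free, and its length is at most $|px|+|xu|$.

A *corner* is an open sector at a zero between two consecutive ends of edges. There are $2|E|$ corners.

**Step 1: some corner has angle at least $\pi$.** Consider a corner of angle less than $\pi$, with sides the edges $[x,p]$ and $[x,u]$, and sweep it.

Suppose $z\ne u$. Then $z\ne y$, since $(x,u)$ contains no zero. So $[x,z]$ runs through the interior of $\Delta$ and is a free saddle connection of length at most $r$, which is impossible.

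Hence $z=u$. The saddle connection $[p,u]$ has length at most $2r\le R$, so by $(*)$ it is an edge. The corner is therefore a corner of an immersed triangle bounded by three edges, of area at most $r^2/2$.

Now suppose that every corner has angle less than $\pi$. The union of the resulting triangles is closed, and its boundary lies in the edges. But every edge has one of these triangles along each of its two sides, so the boundary consists only of zeros. The surface with its zeros removed is connected, so the triangles cover it. This gives $1\le 2|E|\cdot r^2/2$, a contradiction.

**Step 2: a side of this corner is the required edge.** Take a corner of angle at least $\pi$, at a zero $p$. Let $\gamma$ be its side, oriented away from $p$, that has the corner on its left. Every $\sigma\in H(\gamma)$ leaves $p$ inside the corner, and so is not an edge. If $\sigma$ is free, then $|\sigma|>R$.

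Otherwise, let $x$ be the first interior point of $\sigma$ that lies on an edge, say $[u,u']$. The crossing is transversal. Sweep with $[x,p]$ and $[x,u]$, and again with $[x,p]$ and $[x,u']$. This gives saddle connections $[p,z]$ and $[p,z']$ of length at most $|\sigma|+r$.

They leave $p$ on opposite sides of $\sigma$. The angle between them is less than $\pi$, because both lie in the Euclidean triangle $puu'$. Since the corner has angle at least $\pi$, one of the two leaves $p$ inside the corner. That one is not an edge, so by $(*)$ it is free. Hence $|\sigma|+r>R$. ∎

## 3. The height function

For a parameter $M\ge1$, define

$$F(q)=M+\sum_\gamma\frac{h(\gamma)}{|\gamma|},\qquad h(\gamma)=\min\Bigl\{M,\ \log^+\frac{w(\gamma)}{2|\gamma|}\Bigr\}.\tag{2}$$

Here $\log^+=\max(\log,0)$, and the sum is over the oriented saddle connections of $q$. Only exposed ones contribute.

**Lemma 3.** *For every $L\ge1$ there is an $M$ such that, for all $q\in Q$ and $A\in SL(2,\mathbb R)$,*

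$$L\,\alpha(q)\le F(q)\le(2m+1)M\,\alpha(q),\tag{3}$$

$$F(Aq)\le M+\sum_\gamma\frac{h(\gamma)}{|A\gamma|}+4m\|A\|^2\alpha(q).\tag{4}$$

The point is that the last term of (4) does not depend on $L$ or $M$. By (3), it can be made an arbitrarily small fraction of $F(q)$.

*Proof.* The upper bound in (3) follows from Lemma 1 and $\alpha\ge1$.

For (4), note that $h(A\gamma)\le h(\gamma)+2\log\|A\|$ by (1). Apply this to those $\gamma$ for which $A\gamma$ is exposed, as the others do not contribute to $F(Aq)$. By Lemma 1 on the surface $Aq$, the terms $2\log\|A\|/|A\gamma|$ add up to at most

$$2\log\|A\|\cdot2m\,\alpha(Aq)\le4m\|A\|^2\alpha(q).$$

For the lower bound in (3), set

$$a_1=1,\qquad a_{k+1}=(1+2e^{La_k})\,a_k,\qquad M=LNa_N.$$

Let $k$ be the largest integer for which $q$ has a disjoint family $E$ of $k$ saddle connections of length at most $a_k/\alpha(q)$. Then $1\le k\le N$. Put $r=a_k/\alpha(q)$ and $R=a_{k+1}/\alpha(q)$. By maximality of $k$, every free saddle connection is longer than $R$.

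If $kr^2\ge1$, then $\alpha(q)\le Na_N$, so $L\alpha(q)\le M\le F(q)$. Otherwise Lemma 2 gives a $\gamma$ with $|\gamma|\le r$ and $w(\gamma)\ge R-r=2e^{La_k}r$. Then $h(\gamma)\ge La_k$, and so $F(q)\ge La_k/r=L\alpha(q)$. ∎

## 4. Proof of Theorem B

For an integer $b\ge2$, put

$$\tau=\tfrac12\log b,\qquad \kappa=8(1+\tau)e^{-\tau},\qquad A_j=\frac1{\sqrt b}\begin{pmatrix}b&j\\0&1\end{pmatrix}\quad(0\le j<b).$$

Note that $\|A_j\|^2\le2b$.

**Lemma 4.** *For every nonzero $v\in\mathbb R^2$,*
$$\frac1b\sum_{j=0}^{b-1}\frac1{|A_jv|}\le\frac\kappa{|v|}.$$

*Proof.* We may take $v=(x,y)$ to be a unit vector. Then $A_jv=b^{-1/2}(bx+jy,\ y)$.

If $|y|\le\frac12$, then $|bx+jy|\ge b(\sqrt3-1)/2\ge b/3$, and the average is at most $3/\sqrt b\le\kappa$.

If $|y|>\frac12$, then $|A_jv|\ge\max(1,|j+c|)/(2\sqrt b)$, where $c=bx/y$. For each integer $i\ge0$, at most two values of $j$ satisfy $i\le|j+c|<i+1$. As there are only $b$ terms, the average is at most

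$$\frac2{\sqrt b}\Bigl(2+2\sum_{i=1}^b\frac1i\Bigr)\le\frac{8+4\log b}{\sqrt b}=\kappa.\qquad∎$$

**The drift inequality.** Given $\delta$, fix $b$ so large that

$$3\kappa\le e^{-(1-\delta)\tau}\le\tfrac12.$$

In particular $e^{\delta\tau}\ge2$. Take $M$ and $F$ from Lemma 3 with $L=8mb/\kappa$, and put $PF(q)=\frac1b\sum_jF(A_jq)$. Average (4) over $A=A_j$ and apply Lemma 4 to each term. By (3),

$$PF\le M+\kappa F+8mb\,\alpha\le M+2\kappa F.\tag{5}$$

Let $\chi$ be the indicator function of $\{\alpha>M/\kappa\}$. Since $M\le F$, (5) gives $PF\le2F$ everywhere. Where $\chi=1$ we have $M\le\kappa F$, and (5) gives $PF\le3\kappa F$. In both cases

$$e^{\tau\chi}\,PF\le e^{\delta\tau}F.\tag{6}$$

**Iteration.** Let $s$ be uniform in $[0,1)$. Its base-$b$ digits $d_1,d_2,\dots$ are independent and uniform. Define a random walk by $q_0=q$ and $q_i=A_{d_i}q_{i-1}$. Each $q_i$ takes finitely many values, so no regularity of $F$ is needed.

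For integers $k,n\ge0$, integrate out $d_{k+n},\dots,d_{k+1}$ using (6), and then $d_k,\dots,d_1$ using (5). This gives

$$\mathbb E\Bigl[F(q_{k+n})\exp\Bigl(\tau\sum_{i=k}^{k+n-1}\chi(q_i)\Bigr)\Bigr]\le e^{\delta\tau n}\,\mathbb E F(q_k)\le e^{\delta\tau n}\bigl(e^{-(1-\delta)\tau k}F(q)+2M\bigr).\tag{7}$$

**From the walk to the flow.** It suffices to bound the integral in Theorem B over $\theta\in[0,\pi/4)$. The other seven arcs are handled by rotating $q$, which does not change $\alpha(q)$. Put $s=\tan\theta$, so that $d\theta\le ds$.

Write $\{\cdot\}$ for the fractional part. Direct multiplication gives

$$A_{d_i}\cdots A_{d_1}=b^{-i/2}\begin{pmatrix}b^i&\lfloor b^is\rfloor\\0&1\end{pmatrix},$$

$$g_{i\tau}r_\theta=\begin{pmatrix}\cos\theta&0\\-b^{-i}\sin\theta&\sec\theta\end{pmatrix}\begin{pmatrix}1&\{b^is\}\\0&1\end{pmatrix}A_{d_i}\cdots A_{d_1}.$$

The first two factors in the last line each have norm at most $\sqrt3$. Since $e^{2\tau}=b$, it follows that

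$$\alpha(g_tr_\theta q)\le3b\,\alpha(q_i)\qquad\text{for }i\tau\le t\le(i+2)\tau.\tag{8}$$

Set $l_*=3bM/\kappa$, $k=\lfloor S/\tau\rfloor$ and $n=\lfloor T/\tau\rfloor$. Then $k\tau\le S$ and $(k+n)\tau\le S+T\le(k+n+2)\tau$. By (8), if $\alpha(g_tr_\theta q)>l_*$ for some $t\in[i\tau,(i+1)\tau]$, then $\chi(q_i)=1$. Therefore

$$Z(\theta)\le2\tau+\tau\sum_{i=k}^{k+n-1}\chi(q_i).$$

By (8) and (3) we also have $\alpha(g_{S+T}r_\theta q)\le3b\,F(q_{k+n})$. So the integrand in Theorem B is at most $3b^2$ times the random variable in (7).

Finally, $\tau n\le T$, $\tau k\ge S-\tau$ and $F(q)\le(2m+1)M\alpha(q)$. Substituting these in (7) proves Theorem B. ∎

## 5. Proof of Theorem A

Using a partition of unity, choose a smooth function $V$ with $\alpha\le V\le2\alpha$. Averaging over $SO(2)$ makes it invariant and preserves these bounds. It is proper because $\alpha$ is. This one function serves for every $\delta$.

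Fix $\delta\in(0,1)$ and $l\ge2l_*$. Outside $C_l$ we have $\alpha>l/2\ge l_*$. Since $\alpha\ge1$, the integral in Theorem B is at most $2Ce^{\delta T}\alpha(q)$.

**Parts 1 and 2.** If $g_tr_\theta q\notin C_l$ for all $t\in[S,S+T]$, the integrand is at least $(l/2)e^T$. Hence, for all $q\in Q$ and $S,T\ge0$,

$$\nu\{\theta:g_tr_\theta q\notin C_l\text{ for all }t\in[S,S+T]\}\le4C\,\frac{\alpha(q)}l\,e^{-(1-\delta)T}.\tag{9}$$

This proves both parts, with constants independent of $S$.

It also gives the precise versions. We have $\alpha(q)\le V(q)$. Rotating a shortest saddle connection to the vertical shows that $\alpha(q)\le\sup_\theta V(g_Sr_\theta q)$. So (9) implies [2, Theorems 2.1 and 2.2], with the constant $a$ there equal to $4C$ and with any choice of the exponents $\delta',\delta''\in(\delta,1)$.

**Part 3.** Take $S=0$. If the trajectory spends more than $\lambda T$ of the interval $[0,T]$ outside $C_l$, the integrand is at least $e^{\lambda T}$. Hence

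$$\nu\bigl\{\theta:|\{t\in[0,T]:g_tr_\theta q\notin C_l\}|>\lambda T\bigr\}\le2C\,\alpha(q)\,e^{-(\lambda-\delta)T}.$$

With $\delta=\lambda/2$, the right side is at most $e^{-\lambda T/3}$ for all large $T$. This proves part 3 and [2, Theorem 2.3], with $l$ independent of $q$. ∎

**The random walk theorem.** Athreya's companion result [2, Theorem 1.2] also follows. It concerns the walk $X_0=q$, $X_{n+1}=g_tr_{\theta_n}X_n$, where $t$ is large and fixed and the $\theta_n$ are independent with law $\nu$.

For all large $t$, Theorem B with $S=t$ and $T=0$ gives

$$\mathbb E[V(X_{n+1})\mid X_n]\le\tfrac14V(X_n)+2C.$$

If $l\ge8C$, the right side is at most $\frac12V(X_n)$ whenever $X_n\notin C_l$. Iterating these two bounds and applying Markov's inequality gives

$$\mathbb P(X_1,\dots,X_n\notin C_l)\le2^{-n}\,\frac{V(q)}l\qquad(q\notin C_l),$$

$$\mathbb P(X_n\notin C_l)\le\frac{4^{-n}V(q)+3C}l\qquad(q\in Q).$$

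The first inequality is part (1) of that theorem. The second gives its two tightness statements, parts (2) and (3).

## References

1. H. Al-Saqban, P. Apisa, A. Erchenko, O. Khalil, S. Mirzadeh, C. Uyanik, *Exceptional directions for the Teichmüller geodesic flow and Hausdorff dimension*, J. Eur. Math. Soc. 23 (2021). arXiv:1711.10542.
2. J. S. Athreya, *Quantitative recurrence and large deviations for Teichmüller geodesic flow*, Geom. Dedicata 119 (2006), 121–140. arXiv:math/0506158.
3. A. Avila, S. Gouëzel, *Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichmüller flow*, Ann. of Math. 178 (2013), 385–442. arXiv:1011.5472.
4. A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006), 143–211.
5. J. S. Athreya, H. Masur, *Translation Surfaces*, Graduate Studies in Mathematics 242, Amer. Math. Soc., 2024 (general background).
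6. J. Chaika, Y. Cheung, H. Masur, *Winning games for bounded geodesics in moduli spaces of quadratic differentials*, J. Mod. Dyn. 7 (2013). arXiv:1109.5976.
7. B. Dozier, *Equidistribution of saddle connections on translation surfaces*, J. Mod. Dyn. 14 (2019). arXiv:1705.10847.
8. A. Eskin, G. Margulis, S. Mozes, *Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture*, Ann. of Math. 147 (1998), 93–141.
9. A. Eskin, H. Masur, *Asymptotic formulas on flat surfaces*, Ergodic Theory Dynam. Systems 21 (2001), 443–478.
10. S. Kerckhoff, H. Masur, J. Smillie, *Ergodicity of billiard flows and quadratic differentials*, Ann. of Math. 124 (1986), 293–311.
11. H. Masur, S. Tabachnikov, *Rational billiards and flat structures*, Handbook of Dynamical Systems 1A, North-Holland, 2002, 1015–1089.
12. S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
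13. Y. Minsky, B. Weiss, *Nondivergence of horocyclic flows on moduli space*, J. Reine Angew. Math. 552 (2002), 131–177.
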